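\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mL}{m_{\mathrm L}}
\newcommand{\mR}{m_{\mathrm R}}
\newcommand{\hyp}[1]{\textup{(H$_{\textup{#1}}$)}}

\title{Global behaviour of bistable solutions for hyperbolic gradient systems on the line: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this paper is the damped hyperbolic system
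\[
\alpha u_{tt}+u_t=-\nabla V(u)+u_{xx}
\]
on the real line. E.~Risler proved that, for a generic coercive potential $V$, every bistable solution converges uniformly to a pattern made of two terraces of travelling fronts and one terrace of stationary solutions. A short self-contained proof of this theorem is given, under the same hypotheses. To treat the fronts, exponentially weighted energies are applied to the large-time limits of the solution, for which they are finite without any cut-off. This yields a rigidity property of entire solutions, and convergence follows by looking at the local maxima of the position of the interface. Between the fronts, the same energies at a small speed bound the number of stationary profiles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let us consider the system
\begin{equation}\label{syst}
\alpha u_{tt}+u_t=-\nabla V(u)+u_{xx}\,,\qquad x\in\R,\quad t\ge0,\quad u(x,t)\in\R^d,
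\end{equation}
where $\alpha$ is positive and $V:\R^d\to\R$ is a coercive potential of class $C^2$. A solution is called \emph{bistable} if it is eventually close to nondegenerate minimum points of $V$ at the two ends of space. Risler \cite{RisHyp} proved that, for a generic $V$, such a solution splits into finitely many travelling fronts and stationary profiles which move apart from one another. The purpose of this paper is to give a simpler proof of that result (Theorem~\ref{thm} below).

System \eqref{syst} has in general no maximum principle, but it has a formal Lyapunov functional, with an exponential weight, in each frame travelling at a subsonic speed. For parabolic equations this functional goes back to Fife and McLeod \cite{FM}, and the whole family was exploited by Muratov \cite{Mur}, Risler \cite{Ris08}, and Gallay and Risler \cite{GR}. Gallay and Joly \cite{GJ} extended the method to \eqref{syst} with $d=1$. The main obstacle is that the weighted integrals diverge. For the leading front this can be avoided by assuming fast decay ahead of the front \cite{GR,OR}, or by splitting off a remainder \cite{GJ}. A front of a terrace, however, may run behind another one at the same speed.

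In \cite{RisHyp} the weight is therefore truncated, and the resulting fluxes are controlled by a relaxation scheme. This scheme requires a second, regularized, notion of interface position, and it is applied repeatedly, on carefully selected time intervals. The description of the centre area then calls on a decomposition of the solution into a smooth part and a small part, and on energy estimates for the time derivative of the smooth part. Several steps are imported from the parabolic case \cite{RisRel,RisPar}.

None of this is needed below. The proof rests on three observations.
\begin{itemize}
\item An \emph{entire} solution which stays near a minimum point for $x\ge\sigma_*t+o(|t|)$, with $\sigma_*$ positive and subsonic, has finite weighted energies. They are nonpositive at speeds below $\sigma_*$ and nonnegative at speeds slightly above $\sigma_*$. Hence the energy at speed $\sigma_*$ vanishes identically, and the solution is a travelling wave (Proposition~\ref{prop:rigid}).
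\item As a consequence, in a frame whose speed is not that of a front, the position of the interface cannot be maximal at the middle of a long time interval. This forces every limit of the solution around the interface to be of the kind above (Lemmas~\ref{lem:nomax} and~\ref{lem:conf}).
\item Between the fronts, the dissipations at the speeds $0$ and $S^{-1/2}$ together bound the mean of $\int u_x^2\,dx$ over the time interval $[0,S]$. This leads to a bound on the number of stationary profiles, without any estimate of higher order (Section~\ref{sec:relax}).
\end{itemize}
These three arguments appear to be new; the other ingredients are not. The two balance laws and the a priori bound come from \cite{GJ}, and the use of the second law as a ``firewall'' comes from \cite{Ris08,RisHyp}. The escape point, the sign of the energy in a frame faster than the interface, the comparison of energies at nearby speeds, and the inequality behind Lemma~\ref{lem:subsonic} belong to the method of \cite{Mur,GR,GJ}. Three further ideas are taken from \cite{RisPar,RisHyp}: working at speeds for which no front exists, bounding the standing energy from below by letting the speed go to zero, and selecting a profile by connectedness. Finally, deducing convergence from a classification of entire solutions is a classical strategy; for scalar parabolic equations, such classifications are obtained by comparison arguments, see Berestycki and Hamel \cite{BH}. All the statements used here are proved in full.

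\section{Assumptions, notation, and statement of the results}

\subsection{Coercivity hypothesis and solutions}

For $v$ in $\R^d$, the notation $v^2$ stands for $|v|^2$. The potential $V\in C^2(\R^d,\R)$ is assumed to satisfy
\begin{description}
\item[\hyp{coerc}] $\displaystyle\liminf_{|v|\to+\infty}\ v\cdot\nabla V(v)/v^2>0$.
\end{description}
In particular $V$ has a global minimum and its critical set is compact. A \emph{solution} of \eqref{syst} means a solution in $C^0([0,+\infty),H^1_{\rm ul})\cap C^1([0,+\infty),L^2_{\rm ul})$, where ``ul'' refers to the uniformly local spaces on $\R$. These are the trajectories of the semi-flow considered in \cite{GJ,RisHyp}.

\subsection{Minimum points and bistable solutions}

Let $\ell(v)$ denote the least eigenvalue of $D^2V(v)$, and let $\M$ be the set of critical points $m$ of $V$ with $\ell(m)>0$. The \emph{escape distance} $\delta_m$ of $m\in\M$ is the largest $\delta\in(0,1]$ such that $\ell(v)\ge\ell(m)/2$ whenever $|v-m|\le\delta$. By Taylor's formula, for $|v-m|\le\delta_m$,
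\begin{equation}\label{convex}
V(v)-V(m)\ge\frac{\ell(m)}4(v-m)^2
\quad\text{and}\quad
(v-m)\cdot\nabla V(v)\ge\frac{\ell(m)}2(v-m)^2 .
\end{equation}

\begin{definition}[bistable solution]
A solution $u$ is \emph{bistable, connecting $m_-\in\M$ to $m_+\in\M$}, if for both signs
\[
\lim_{t\to+\infty}\ \limsup_{x\to\pm\infty}|u(x,t)-m_\pm|=0 .
\]
\end{definition}

\subsection{Profiles, terraces, asymptotic pattern}

A \emph{parabolic speed} $c\in\R$ and a \emph{physical speed} $\sigma$ will always be related by $\sigma=c/\sqrt{1+\alpha c^2}$. A function $\psi(x-\sigma t)$ solves \eqref{syst} if and only if $\psi(x)=\phi(\sqrt{1+\alpha c^2}\,x)$, where
\begin{equation}\label{profile}
\phi''=-c\phi'+\nabla V(\phi).
\end{equation}
For $m$ and $m'$ in $\M$, let $\Phi_c(m)$ be the set of bounded nonconstant solutions of \eqref{profile} on $\R$ with $\phi(+\infty)=m$, and let $\Phi_c(m',m)$ be the subset where in addition $\phi(-\infty)=m'$. Multiplying \eqref{profile} by $\phi'$ gives
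\begin{equation}\label{drop}
V(m)-V(m')=c\int_\R\phi'^2\qquad\text{for }\phi\in\Phi_c(m',m).
\end{equation}
A profile $\phi$ is \emph{normalized at $m$} if $\phi(+\infty)=m$, $|\phi(0)-m|=\delta_m$, and $|\phi-m|<\delta_m$ on $(0,+\infty)$. The same term applies to the dilated profile $\psi$.

\begin{definition}[bistable asymptotic pattern]\label{def:pattern}
A \emph{bistable asymptotic pattern connecting $m_-$ to $m_+$} is a function
\[
\PP(x,t)=m_0+\sum_{i=1}^q\Bigl[\phi_i\Bigl(\sqrt{1+\alpha c_i^2}\,\bigl(x-x_i(t)\bigr)\Bigr)-m_{i-1}\Bigr],
\]
where $q\ge0$, the points $m_0=m_-,\,m_1,\dots,m_q=m_+$ are in $\M$, $c_1\le\dots\le c_q$, $\phi_i\in\Phi_{c_i}(m_{i-1},m_i)$, and the $x_i$ are $C^1$ functions on $[0,+\infty)$ such that
\[
x_i'(t)\to\sigma_i\quad\text{and}\quad x_{i+1}(t)-x_i(t)\to+\infty\quad\text{as }t\to+\infty .
\]
\end{definition}

The terms with $c_i<0$ and those with $c_i>0$ form the two \emph{propagating terraces}, and the terms with $c_i=0$ form the \emph{standing terrace}. This is the notion of \cite{RisHyp}, with all the profiles numbered from left to right; the conditions imposed there on the values $V(m_i)$ follow from \eqref{drop}.

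\subsection{Generic hypotheses on the potential}

The following hypotheses are those of \cite{RisHyp}. Their genericity is established in \cite{JR}.
\begin{description}
\item[\hyp{only-bist}] For $m\in\M$ and $c>0$, every $\phi\in\Phi_c(m)$ converges at $-\infty$ to a point of $\M$.
\item[\hyp{disc-vel}] For $m\in\M$, the speeds $c$ such that $\Phi_c(m)=\emptyset$ are dense in $(0,+\infty)$.
\item[\hyp{disc-front}] For $m\in\M$ and $c\ge0$, the profiles in $\bigcup_{m'\in\M}\Phi_c(m',m)$ that are normalized at $m$ form a totally disconnected set for locally uniform convergence.
\item[\hyp{crit-val}] The potential $V$ has finitely many critical values.
\item[\hyp{only-min}] If $\nabla V(v)=0$ and $V(v)\in V(\M)$, then $v\in\M$.
\end{description}

\subsection{Main results}

\begin{theorem}[global asymptotic behaviour, \cite{RisHyp}]\label{thm}
Assume \hyp{coerc} and the five hypotheses above, and let $u$ be a bistable solution of \eqref{syst} connecting $m_-$ to $m_+$. Then there is a bistable asymptotic pattern $\PP$ connecting $m_-$ to $m_+$ such that
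\[
\sup_{x\in\R}|u(x,t)-\PP(x,t)|\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

The proof gives convergence in $H^1_{\rm ul}\times L^2_{\rm ul}$, and also the following complement.

\begin{proposition}[residual asymptotic energy, \cite{RisHyp}]\label{prop:resid}
In Theorem~\ref{thm}, let $\mathfrak v$ be the common value of $V$ at the points $m_i$ lying between the two propagating terraces. For every small enough $\eps>0$, as $t\to+\infty$,
\[
\int_{-\eps t}^{\eps t}\Bigl(\frac\alpha2u_t^2+\frac12u_x^2+V(u)-\mathfrak v\Bigr)dx\ \longrightarrow\ \sum_{i:\,c_i=0}\ \int_\R\Bigl(\frac12\phi_i'^2+V(\phi_i)-\mathfrak v\Bigr).
\]
\end{proposition}

\subsection{Organization of the paper}

Section~\ref{sec:prel} contains a decay estimate and a criterion for convergence towards a single profile. This criterion is checked for travelling fronts in Section~\ref{sec:inv}, and for stationary profiles in Sections~\ref{sec:relax} and~\ref{sec:centre}. The pieces are assembled in Section~\ref{sec:proof}. The standard boundedness and compactness properties of solutions are proved in Section~\ref{sec:compact}.

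\section{Preliminaries}\label{sec:prel}

The hypotheses of Theorem~\ref{thm} on $V$ are assumed from now on. The function $u(\sqrt\alpha\,x,\alpha t)$ solves \eqref{syst} with $(\alpha,V)$ replaced by $(1,\alpha V)$, and this change preserves all hypotheses and conclusions. Let us therefore assume that
\[
\alpha=1 .
\]
The letter $C$ denotes positive constants, which may depend on $V$ and on the solution considered.

\subsection{Bounds and asymptotic compactness}

For a function $v(x,t)$ such that $t\mapsto(v,v_t)$ is continuous with values in $H^1_{\rm loc}\times L^2_{\rm loc}$, let
\[
N[v](x,t)=\int_x^{x+1}(v^2+v_x^2+v_t^2)(x',t)\,dx',\qquad\text{so that}\quad v^2\le2N[v].
\]
An \emph{entire solution} is a solution $U$ of \eqref{syst} on $\R^2$, with this regularity, such that $N[U]$ is bounded.

\begin{proposition}[bounds and asymptotic compactness]\label{prop:compact}
For every solution $u$, the function $N[u]$ is bounded. If $x_n\in\R$ and $t_n\to+\infty$, there is an entire solution $U$ such that, along a subsequence, $N[u(x_n+\cdot,t_n+\cdot)-U]\to0$ locally uniformly on $\R^2$.
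\end{proposition}

This is the vector version of \cite[Propositions 2.1 and 2.3]{GJ}; see Section~\ref{sec:compact}. Such a function $U$ will be called a \emph{limit along $(x_n,t_n)$}. Subsequences will not be relabelled.

\subsection{Two balance laws}

For $\sigma\in[0,1)$ and a solution $u$ (possibly entire), let
\begin{align*}
\lambda_\sigma&=\frac{\sigma}{1-\sigma^2}, &
e_\sigma&=\frac12(u_t+\sigma u_x)^2+\frac{1-\sigma^2}2u_x^2+V(u),\\
w_\sigma&=\exp\bigl(\lambda_\sigma(x-\sigma t)\bigr), &
j_\sigma&=u_t\cdot u_x+\frac\sigma2(u_t^2+u_x^2)-\sigma V(u).
\end{align*}
Multiplying \eqref{syst} by $u_t+\sigma u_x$ gives $\partial_te_\sigma-\partial_xj_\sigma=-u_t\cdot(u_t+\sigma u_x)$. Since $\sigma e_\sigma+j_\sigma=(u_t+\sigma u_x)\cdot(\sigma u_t+u_x)$, it follows that
\begin{equation}\label{energy}
\partial_t(w_\sigma e_\sigma)-\partial_x(w_\sigma j_\sigma)=-\frac{w_\sigma}{1-\sigma^2}\,(u_t+\sigma u_x)^2 .
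\end{equation}

Next, let $W$ be a nonnegative $C^2$ potential and let $v_{tt}+v_t=-\nabla W(v)+v_{xx}+f$. Put
\[
z=v_t+\frac v2,\qquad F=\frac12z^2+\frac12v_x^2+\frac18v^2+W(v),\qquad J=z\cdot v_x .
\]
Then $|J|\le F$, and multiplying the equation by $z$ gives
\begin{equation}\label{firewall}
F_t-J_x=-\frac12\bigl(v_t^2+v_x^2+v\cdot\nabla W(v)\bigr)+f\cdot z .
\end{equation}
At the regularity considered here, both laws hold in the sense of distributions (mollify in $x$). They may be integrated against Lipschitz weights that are compactly supported or exponentially decaying in $x$.

\subsection{Exponential decay near a minimum point}

The point of the next lemma is that, ahead of a line of speed $\sigma$, the decay rate is strictly larger than the growth rate $\lambda_\sigma$ of the weight $w_\sigma$.

\begin{lemma}[exponential decay]\label{lem:decay}
Let $m\in\M$, and let $u$ be a solution or an entire solution. There are positive constants $\kappa$ and $C$ with the following properties.
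\begin{enumerate}
\item[\textup{(a)}] If $|u-m|\le\delta_m$ on $[x_0-r,x_0+r]\times[t_0-r,t_0]$, then $N[u-m](x_0,t_0)\le Ce^{-\kappa r}$.
\item[\textup{(b)}] If $u$ is entire, $\sigma\in[0,1)$, and $|u-m|\le\delta_m$ on $\{t\le t_0,\ x\ge b+\sigma(t-t_0)\}$, then
\[
N[u-m](x_0,t_0)\le Ce^{-(\lambda_\sigma+\kappa)(x_0-b)}\quad\text{for all }x_0\in\R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=u-m$ and $\Sigma=\{|v|>\delta_m\}$. By \eqref{convex}, there is a nonnegative $C^2$ function $W$ equal to $V(m+\cdot)-V(m)$ near the closed ball of centre $0$ and radius $\delta_m$. Then \eqref{firewall} holds with $f=\nabla W(v)-\nabla V(u)$, which is bounded and vanishes outside $\Sigma$. Since $v$ is bounded, $F$ is comparable to $v^2+v_x^2+v_t^2$. Using \eqref{convex} outside $\Sigma$ and Young's inequality on $\Sigma$, we find $\nu>0$ such that
\[
F_t-J_x\le-G+C\mathbf 1_\Sigma\,,\qquad G=\frac12v_x^2+\nu(z^2+v^2).
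\]
Let $\sigma\in[0,1)$. Since $F\ge(z^2+v_x^2)/2$,
\[
G+\lambda_\sigma(\sigma F+J)\ \ge\ \frac{(v_x+\sigma z)^2}{2(1-\sigma^2)}+\nu(z^2+v^2).
\]
Both this quantity and $G$ are therefore at least $3\kappa F$, for some $\kappa>0$ independent of $\sigma$. As $|\sigma F+J|\le2F$,
\[
G+\mu(\sigma F+J)\ge\kappa F\qquad\text{for }\mu=\lambda_\sigma+\kappa\text{ and for }\mu=-\kappa .
\]
Let $\xi=x-x_0-\sigma(t-t_0)$ and $\rho=\min(e^{(\lambda_\sigma+\kappa)\xi},e^{-\kappa\xi})$. Almost everywhere, $\rho_x=\mu\rho$ and $\rho_t=-\sigma\mu\rho$ with one of these two values of $\mu$. Hence $\F(t)=\int\rho F\,dx$ satisfies
\[
\F'\le-\kappa\F+C\int\rho\,\mathbf 1_\Sigma\,dx,\qquad \F\le C,\qquad N[v](x_0,t_0)\le C\F(t_0).
\]
In case (a), take $\sigma=0$; the integral is then at most $2e^{-\kappa r}/\kappa$ for $t\in[t_0-r,t_0]$. In case (b), it is at most $e^{-(\lambda_\sigma+\kappa)(x_0-b)}/\kappa$ for all $t\le t_0$. Gr\"onwall's inequality gives both conclusions.
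\end{proof}

\begin{lemma}[tail of a profile]\label{lem:tail}
Let $m\in\M$, and let $\psi(x-\sigma t)$ be an entire solution with $\sigma\in[0,1)$. If $|\psi(a)-m|=\delta_m$ and $|\psi-m|\le\delta_m$ on $[a,+\infty)$, then $\psi(+\infty)=m$ and the derivative of $|\psi-m|^2$ is negative on $[a,+\infty)$. In particular $|\psi-m|>\delta_m$ immediately to the left of $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decay}(a), $g=(\psi-m)^2/2$ goes to $0$ at $+\infty$. Since $(1-\sigma^2)\psi''+\sigma\psi'=\nabla V(\psi)$, the pair $(\psi,\psi')$ never equals $(m,0)$, and \eqref{convex} yields
\[
g''+\lambda_\sigma g'=\psi'^2+\frac{(\psi-m)\cdot\nabla V(\psi)}{1-\sigma^2}>0\quad\text{on }[a,+\infty).
\]
Thus $e^{\lambda_\sigma x}g'$ is strictly increasing there. If $g'$ were nonnegative at some point, $g$ would increase from that point on and could not go to $0$.
\end{proof}

\subsection{Escape point and convergence towards a single profile}\label{subsec:escape}

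Until the end of Section~\ref{sec:proof}, $u$ denotes a bistable solution connecting $m_-$ to $m_+$. The profiles of the pattern will be found one after the other, by looking leftwards from a position $y(t)$ where $u$ is close to a minimum point.

\begin{definition}[escape point, admissible pair]
Let $m\in\M$, and let $y$ be either a $C^1$ function on $[0,+\infty)$ with bounded derivative or the constant $+\infty$. The \emph{escape point} of $(m,y)$ is
\[
p(t)=\sup\{x\le y(t):|u(x,t)-m|\ge\delta_m\}\qquad(\sup\emptyset=-\infty).
\]
The pair $(m,y)$ is \emph{admissible} if it equals $(m_+,+\infty)$, or if $y$ is finite and $y(t)-p(t)\to+\infty$.
\end{definition}

Let $(m,y)$ be admissible. For large times, $p$ is locally bounded from above; when $y=+\infty$ this follows from bistability and from the continuity of $t\mapsto u(\cdot,t)$ in $L^\infty$. Hence, for large times, $p$ is upper semicontinuous, $p<y$, and $|u(p(t),t)-m|=\delta_m$ whenever $p(t)$ is finite. Moreover, if $U$ is a limit along $(x_n,t_n)$ and $y(t_n)-x_n\to+\infty$, then
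\begin{equation}\label{ahead}
|U(x,t)-m|\le\delta_m\quad\text{whenever}\quad x\ge\limsup_{n\to+\infty}\bigl(p(t_n+t)-x_n\bigr).
\end{equation}
This applies in particular if $x_n=p(t_n)$, and then $|U(0,0)-m|=\delta_m$.

\begin{lemma}[persistence of the escape point]\label{lem:persist}
Assume that $t_n\to+\infty$, that $p(t_n)$ is finite, and that $u(p(t_n)+\cdot,t_n+\cdot)$ converges to $\psi(x-\sigma t)$, with $\sigma\in[0,1)$. Then $\psi$ is normalized at $m$ and, for every bounded sequence $(s_n)$,
\[
\liminf_{n\to+\infty}\bigl(p(t_n+s_n)-p(t_n)-\sigma s_n\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{ahead}, Lemma~\ref{lem:tail} applies with $a=0$. So $\psi$ is normalized, and $|\psi(-\eta)-m|>\delta_m$ for all small $\eta>0$. Since $u(p(t_n)+\sigma s_n-\eta,\,t_n+s_n)\to\psi(-\eta)$, we get $p(t_n+s_n)\ge p(t_n)+\sigma s_n-\eta$ for large $n$.
\end{proof}

Let us say that the admissible pair $(m,y)$ \emph{meets a wave of speed $\sigma\in[0,1)$} if $p(t)$ is finite for large $t$, and every limit along a sequence $(p(t_n),t_n)$ has the form $\psi(x-\sigma t)$, where $\psi$ converges at $-\infty$ to a point of $\M$.

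\begin{lemma}[single profile and next pair]\label{lem:track}
If $(m,y)$ meets a wave of speed $\sigma$, there are a $C^1$ function $\bar x$ on $[0,+\infty)$ and a profile $\psi$, normalized at $m$ and with $m'=\psi(-\infty)\in\M$, such that:
\begin{enumerate}
\item $\bar x(t)-p(t)\to0$ and $\bar x'(t)\to\sigma$ as $t\to+\infty$;
\item every limit along a sequence $(\bar x(t_n),t_n)$ equals $\psi(x-\sigma t)$;
\item for $R$ large enough, the \emph{next pair} $(m',\bar x-R)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:persist}, applied along subsequences to $(t_n,s_n)$ and to $(t_n+s_n,-s_n)$, shows that
\[
\sup_{|s|\le1}|p(t+s)-p(t)-\sigma s|\to0\quad\text{as }t\to+\infty .
\]
So the first conclusion holds if $\bar x$ is, for large $t$, the convolution of $p$ with an even mollifier supported in $[-1,1]$.

The curve $t\mapsto u(\bar x(t)+\cdot,t)$ is continuous and relatively compact for locally uniform convergence, so its $\omega$-limit set is connected. This set consists of profiles of speed $\sigma$, normalized at $m$, with left limit in $\M$. By \hyp{disc-front} it is a single point $\psi$, which gives the second conclusion.

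Finally, take $R$ such that $|\psi-m'|\le\delta_{m'}/2$ on $(-\infty,-R]$. For every $L>0$ and all large $t$, we have $|u-m'|<\delta_{m'}$ on $[\bar x(t)-R-L,\bar x(t)-R]$. This is the third conclusion.
\end{proof}

\section{Invasion implies convergence towards a front}\label{sec:inv}

\subsection{Statement}

Let $(m,y)$ be an admissible pair with escape point $p$. Up to adding a constant to $V$, let us assume in this section that $V(m)=0$.

\begin{proposition}[invasion occurs through a front]\label{prop:inv}
If $\sigma_*=\limsup_{t\to+\infty}p(t)/t$ is positive, then $\sigma_*<1$ and $(m,y)$ meets a wave of speed $\sigma_*$.
\end{proposition}

\subsection{Rigidity of entire solutions}

For an entire solution $U$, let $E_\sigma(t)=\int_\R w_\sigma e_\sigma\,dx$, with $e_\sigma$ computed on $U$.

\begin{lemma}[energy of an entire solution]\label{lem:E}
Let $\mu>0$, and let $\beta$ be a continuous function on a time interval $I$ such that $N[U-m](x,t)\le Ce^{-\mu(x-\beta(t))}$ on $\R\times I$. Then, for $t\in I$ and $0<\lambda_\sigma<\mu$, the energy $E_\sigma(t)$ is finite and continuous in $\sigma$, and
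\[
E_\sigma'(t)=-\int_\R\frac{w_\sigma}{1-\sigma^2}(U_t+\sigma U_x)^2\,dx,\qquad
|E_\sigma(t)|\le C_\sigma\,e^{\lambda_\sigma(\beta(t)-\sigma t)} .
\]
\end{lemma}

\begin{proof}
We have $|e_\sigma|+|j_\sigma|\le C\bigl((U-m)^2+U_x^2+U_t^2\bigr)$. Sum over unit intervals, using the boundedness of $N[U-m]$ to the left of $\beta(t)$ and the hypothesis to its right. This gives the bound on $E_\sigma$. It also shows that $w_\sigma e_\sigma$, $w_\sigma j_\sigma$ and the right-hand side of \eqref{energy} have exponentially small tails in $L^1(\R)$, locally uniformly in $(t,\sigma)$. Hence $E_\sigma(t)$ is continuous in $\sigma$, and \eqref{energy} can be integrated over $\R$.
\end{proof}

\begin{proposition}[rigidity]\label{prop:rigid}
Let $U$ be an entire solution and let $\sigma_0\in(0,1)$. Assume that for every $\eta>0$ there is $b\in\R$ such that
\[
|U(x,t)-m|\le\delta_m\quad\text{whenever}\quad x\ge b+\sigma_0t+\eta|t| .
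\]
Then $U(x,t)=\psi(x-\sigma_0t)$ for a profile $\psi$ with $\psi(+\infty)=m$.
\end{proposition}

\begin{proof}
Let $\mu=\lambda_{\sigma_0}+\kappa/2$, and consider $\eta\in(0,\sigma_0)$ so small that $\lambda_{\sigma_0-\eta}+\kappa\ge\mu$. The slope of $\beta(t)=b+\sigma_0t+\eta|t|$ is at least $\sigma_0-\eta$. So Lemma~\ref{lem:decay}(b), used at every time with the speed $\sigma_0-\eta$, gives the hypothesis of Lemma~\ref{lem:E} with $I=\R$.

Let $\sigma\ne\sigma_0$ satisfy $0<\lambda_\sigma<\mu$, and take $\eta<|\sigma-\sigma_0|$. The function $E_\sigma$ is nonincreasing. If $\sigma<\sigma_0$, it goes to $0$ as $t\to-\infty$, so it is nonpositive. If $\sigma>\sigma_0$, it goes to $0$ as $t\to+\infty$, so it is nonnegative. By continuity in $\sigma$, $E_{\sigma_0}$ vanishes identically. Therefore $U_t+\sigma_0U_x=0$. The decay of $N[U-m]$ gives $\psi(+\infty)=m$.
\end{proof}

\subsection{Two upper bounds on the invasion}

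Let us assume from now on that $\sigma_*\in(0,+\infty]$. Fix a time $T$ such that $p(T)$ is finite and the properties of $p$ listed in Section~\ref{subsec:escape} hold on $[T,+\infty)$. Let
\[
\bar p(t)=\max_{[T,t]}p .
\]

\begin{lemma}[no long jump forwards]\label{lem:jump}
The function $\bar p(t+1)-\bar p(t)$ is bounded on $[T,+\infty)$.
\end{lemma}

\begin{proof}
Otherwise there are $t_n\to+\infty$ and $\tau_n\in(t_n,t_n+1]$ with $p(\tau_n)-\bar p(t_n)\to+\infty$. By \eqref{ahead}, a limit $U$ along $(p(\tau_n),\tau_n)$ satisfies $|U-m|\le\delta_m$ on $\R\times(-\infty,-1]$. By Lemma~\ref{lem:decay}(a), $U=m$ on this half-plane, hence everywhere by uniqueness for the Cauchy problem. This contradicts $|U(0,0)-m|=\delta_m$.
\end{proof}

\begin{lemma}[subsonic speed]\label{lem:subsonic}
The speed $\sigma_*$ is smaller than $1$.
\end{lemma}

\begin{proof}
Let $0<\sigma<\sigma'<\min(\sigma_*,1)$. The function $p(t)-\sigma't$ is unbounded from above, so there are times $t_n\to+\infty$ at which it reaches its maximum over $[T,t_n]$. By \eqref{ahead}, a limit $U$ along $(p(t_n),t_n)$ satisfies $|U-m|\le\delta_m$ for $t\le0$ and $x\ge\sigma't$. Lemmas~\ref{lem:decay}(b) and~\ref{lem:E}, with $\beta(t)=\sigma't$ and $I=(-\infty,0]$, show that $E_\sigma(t)\to0$ as $t\to-\infty$. Thus $E_\sigma(0)\le0$.

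On the other hand, at time $0$, $V(U)\ge0$ for $x\ge0$, and the Cauchy--Schwarz inequality gives
\[
\delta_m^2\le\Bigl(\int_0^{+\infty}|U_x|\,dx\Bigr)^2\le\frac1{\lambda_\sigma}\int_0^{+\infty}e^{\lambda_\sigma x}U_x^2\,dx .
\]
Hence $0\ge E_\sigma(0)\ge\sigma\delta_m^2/2+(\min V)/\lambda_\sigma$. This fails for $\sigma$ close to $1$.
\end{proof}

\subsection{Confinement of the escape point}

Let us call $\sigma\in(0,1)$ a \emph{free speed} if $\Phi_c(m)$ is empty for the corresponding parabolic speed $c$. By \hyp{disc-vel}, free speeds are dense in $(0,1)$.

\begin{lemma}[no wide local maximum at a free speed]\label{lem:nomax}
For every free speed $\sigma$ there is $L>0$ with the following property. If $t\ge T+L$ and $p(t)$ is finite, the maximum of $\tau\mapsto p(\tau)-\sigma\tau$ over $[t-L,t+L]$ is not reached at $t$.
\end{lemma}

\begin{proof}
Otherwise there are times $t_n\ge T+n$ with $p(t_n)$ finite and $p(t_n+s)-p(t_n)\le\sigma s$ for $|s|\le n$. A limit $U$ along $(p(t_n),t_n)$ satisfies $|U-m|\le\delta_m$ for $x\ge\sigma t$. By Proposition~\ref{prop:rigid}, it is a wave of speed $\sigma$ whose profile goes to $m$ at $+\infty$. This profile is bounded, and it is nonconstant since $|U(0,0)-m|=\delta_m$. So $\sigma$ is not free.
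\end{proof}

\begin{lemma}[confinement]\label{lem:conf}
For every $\eta>0$ there is $b$ such that, for every large enough $t$,
\begin{equation}\label{conf}
p(t+s)\le\bar p(t)+b+\sigma_*s+\eta|s|\quad\text{for all }s\ge T-t .
\end{equation}
\end{lemma}

\begin{proof}
Take a free speed $\sigma$ in $(\sigma_*,\sigma_*+\eta)$. The function $p(\tau)-\sigma\tau$ goes to $-\infty$ and is finite at arbitrarily large times, so it reaches a finite maximum over $[t,+\infty)$ at some time $t'$. By Lemma~\ref{lem:nomax}, $t'<t+L$. Thus, for $s\ge0$,
\[
p(t+s)\le p(t')+\sigma(t+s-t')\le\bar p(t+L)+\sigma s,
\]
and $\bar p(t+L)-\bar p(t)$ is bounded by Lemma~\ref{lem:jump}.

Now take a free speed $\sigma$ in $(\sigma_*-\eta,\sigma_*)$, with its own $L$, and let $t'$ maximize $p(\tau)-\sigma\tau$ over $[T,t]$. This function is unbounded from above, so $t'\to+\infty$ as $t\to+\infty$. By Lemma~\ref{lem:nomax}, $t'>t-L$ for large $t$. Thus, for $T-t\le s\le0$,
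\[
p(t+s)\le p(t')+\sigma(t+s-t')\le\bar p(t)+L+\sigma s .\qedhere
\]
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $t_n\to+\infty$, and let $U$ be a limit along $(\bar p(t_n),t_n)$. Write $\bar p(t_n)=p(t_n+s_n)$ with $T-t_n\le s_n\le0$. By \eqref{conf} with $\eta=\sigma_*/2$, the sequence $(s_n)$ is bounded. It follows that $y(t_n)-\bar p(t_n)\to+\infty$, and that $|U(0,s)-m|=\delta_m$ for some $s$.

By \eqref{ahead}, \eqref{conf} and Proposition~\ref{prop:rigid}, $U=\psi(x-\sigma_*t)$ with $\psi(+\infty)=m$. Since $|\psi-m|$ takes the value $\delta_m$, the profile $\psi$ is nonconstant, and by \hyp{only-bist} it converges at $-\infty$ to a point of $\M$. Lemma~\ref{lem:tail}, applied at the last point where $|\psi-m|=\delta_m$, shows that $|\psi-m|>\delta_m$ somewhere. So $\bar p(t_n)-p(t_n)$ is eventually bounded along the subsequence defining $U$.

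As $(t_n)$ was arbitrary, $\bar p-p$ is bounded for large times. The limits along sequences $(p(t_n),t_n)$ are therefore translates of the limits just described.
\end{proof}

\section{Absence of invasion implies relaxation}\label{sec:relax}

\subsection{Hypothesis and statement}

The following hypothesis will hold behind the last travelling fronts.
\begin{description}
\item[\hyp{no-inv}] There are $\mL,\mR\in\M$ and $\eps\in(0,1)$ such that, for every $\eta>0$ and all large enough $t$,
\[
|u(\cdot,t)-\mL|\le\delta_{\mL}\ \text{ on }[-2\eps t,-\eta t],\qquad
|u(\cdot,t)-\mR|\le\delta_{\mR}\ \text{ on }[\eta t,2\eps t].
\]
\end{description}
Let us call \emph{inner limit} a limit along a sequence $(x_n,t_n)$ with $|x_n|\le\eps t_n$, and let
\[
K(t)=\int_{-\eps t}^{\eps t}u_x(x,t)^2\,dx .
\]

\begin{proposition}[relaxation]\label{prop:relax}
Under \hyp{no-inv}, the following conclusions hold.
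\begin{enumerate}
\item $V(\mL)=V(\mR)$.
\item The function $K$ is bounded.
\item Every inner limit is stationary, and converges at both ends of space to points of $\M$ at the level $V(\mR)$.
\end{enumerate}
\end{proposition}

Up to changing $x$ into $-x$ and adding a constant to $V$, let us assume that $V(\mL)\le V(\mR)=0$. Let $\M_0$ be the set of critical points at level $0$. It is compact and, by \hyp{only-min}, contained in $\M$; hence it is finite. Lemma~\ref{lem:decay}(a), with $r=\eps t/4$, provides $\gamma>0$ such that, for all $t\ge0$,
\begin{equation}\label{edge}
N[u-\mL](-\eps t-1,t)+N[u-\mR](\eps t,t)\le Ce^{-2\gamma t}.
\end{equation}

\subsection{Energy in slowly travelling frames}

Let $\chi(x,t)=\min\bigl(1,\max(0,\eps t+1-|x|)\bigr)$, and
\[
\E_\sigma(t)=\int_\R\chi\,w_\sigma e_\sigma\,dx,\qquad
\D_\sigma(t)=\int_\R\chi\,w_\sigma(u_t+\sigma u_x)^2\,dx .
\]

\begin{lemma}[energy estimates]\label{lem:slow}
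The value $V(\mL)$ is zero, $\E_0$ is bounded, $\D_0$ is integrable on $[0,+\infty)$, and $\liminf_{t\to+\infty}K(t)$ is finite.
\end{lemma}

\begin{proof}
Consider speeds $\sigma\in[0,1/2]$ with $\lambda_\sigma\eps\le\gamma$; the constants below do not depend on $\sigma$. Then $w_\sigma\le Ce^{\gamma t}$ on the support of $\chi$. Integrating \eqref{energy} against $\chi$ produces the flux $\int w_\sigma(\chi_te_\sigma-\chi_xj_\sigma)\,dx$, which is carried by the two unit intervals of \eqref{edge}. On these intervals $\chi_t=\eps$, while $\chi_x=1$ on the left one and $\chi_x=-1$ on the right one. Hence
\begin{equation}\label{dE}
\E_\sigma'(t)\le-\D_\sigma(t)+(\eps+\sigma)V(\mL)\int_{-\eps t-1}^{-\eps t}w_\sigma\,dx+Ce^{-\gamma t},
\end{equation}
where the middle term is nonpositive.

Let $\sigma>0$. Everywhere $e_\sigma\ge V(u)\ge\min V$, and for large $t$, \hyp{no-inv} gives $V(u)\ge0$ on the part of the support of $\chi$ where $x\ge\sigma t/2$. Since $\int_{-\infty}^{\sigma t/2}w_\sigma\,dx\to0$, it follows that $\liminf_{t\to+\infty}\E_\sigma(t)\ge0$. Integrating \eqref{dE} then yields
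\begin{equation}\label{intD}
0\le\int_t^{+\infty}\D_\sigma\le\E_\sigma(t)+C\qquad(t\ge0).
\end{equation}
Letting $\sigma\to0$ at fixed $t$ shows that $\E_0\ge-C$. In view of \eqref{dE} with $\sigma=0$, this proves the first three assertions.

By \eqref{intD} at $t=0$, the integrals $\int_0^{+\infty}\D_\sigma$ are bounded uniformly in $\sigma$. For $S$ large, take $\sigma=S^{-1/2}$. Then $w_\sigma\ge e^{-2}$ for $x\ge0$ and $t\le S$. Since $\sigma^2u_x^2\le2(u_t+\sigma u_x)^2+2u_t^2$,
\[
\frac1S\int_0^S\!\!\int_0^{\eps t}u_x^2\,dx\,dt\le2e^2\int_0^{+\infty}\D_\sigma+2\int_0^{+\infty}\D_0\le C .
\]
Now that $V(\mL)=V(\mR)$, the same bound holds for $u(-x,t)$. So the mean of $K$ over $[0,S]$ is bounded, which proves the last assertion.
\end{proof}

It follows that \emph{every inner limit is stationary}. Indeed, if $\eps t_n-|x_n|\to+\infty$, this is due to the integrability of $\D_0$. Otherwise, by \hyp{no-inv} and Lemma~\ref{lem:decay}(a), the limit is the constant $\mL$ or $\mR$.

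\subsection{From a sequence of times to all times}

\begin{lemma}[self-improving bound]\label{lem:improve}
There is a constant $K_*$ with the following property. If $t_n\to+\infty$ and $K(t_n)$ is bounded, then every inner limit taken along these times converges at both ends of space to points of $\M_0$, and $K(t_n)\le K_*$ for large $n$.
\end{lemma}

\begin{proof}
Such a limit $\psi$ is a bounded solution of $\psi''=\nabla V(\psi)$, and $\psi'\in L^2(\R)$ since either $\psi$ is constant or $\int\psi'^2\le\sup_nK(t_n)$. The derivatives $\psi''$ and $\psi'''$ are bounded, so $\psi'$ and $\psi''$ go to $0$ at $\pm\infty$. The Hamiltonian $H(\psi)=\psi'^2/2-V(\psi)$ is constant. Hence the cluster points of $\psi$ at $\pm\infty$ are critical points of $V$ at the level $-H(\psi)$.

Let us show that $H(\psi)=0$. The function
\[
h_n(x)=\int_x^{x+1}\Bigl(\frac12u_x^2-V(u)\Bigr)(x',t_n)\,dx'
\]
is continuous, and $h_n(\eps t_n)\to0$ by \eqref{edge}. If $\psi$ is the limit along $(x_n,t_n)$, then $h_n(x_n)\to H(\psi)$. By the intermediate value theorem, every number strictly between $0$ and $H(\psi)$ is the Hamiltonian of some inner limit along the times $t_n$, so its opposite is a critical value. By \hyp{crit-val}, $H(\psi)=0$. The cluster sets of $\psi$ at $\pm\infty$ are thus connected subsets of the finite set $\M_0$, which proves the first assertion.

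Next, for large $n$,
\[
\int_x^{x+1}V\bigl(u(x',t_n)\bigr)\,dx'\ge0\quad\text{for all }x\in[-\eps t_n,\eps t_n].
\]
Indeed, if this failed at points $x_n$ along a subsequence, a limit $\psi$ along $(x_n,t_n)$ would satisfy $\frac12\int_0^1\psi'^2=\int_0^1V(\psi)\le0$. It would then be a constant in $\M_0$. But $V\ge0$ near such a point, and the convergence is uniform on $[0,1]$, a contradiction.

Such unit intervals tile the support of $\chi$ up to a set of length at most $3$, and can be chosen where $\chi=1$. Therefore $\E_0(t_n)\ge K(t_n)/2+3\min V$, and we may take $K_*=2\sup\E_0-6\min V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relax}]
The first conclusion is part of Lemma~\ref{lem:slow}. The function $K$ is continuous and its lower limit is finite. If it were unbounded, it would take some fixed value larger than $K_*$ at arbitrarily large times, contradicting Lemma~\ref{lem:improve}. So $K$ is bounded. Lemma~\ref{lem:improve} then applies to every sequence of times, and gives the third conclusion.
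\end{proof}

\section{Convergence in the centre area}\label{sec:centre}

\begin{proposition}[alternative in the centre area]\label{prop:centre}
Assume \hyp{no-inv}, and let $(m,y)$ be an admissible pair such that $p(t)\le\eps t$ for large $t$. Then either $p(t)<-\eps t$ for all large $t$, or $(m,y)$ meets a wave of speed $0$.
\end{proposition}

\begin{proof}
Assume that $A=\{t:p(t)\ge-\eps t\}$ is unbounded. The limits along sequences $(p(t_n),t_n)$ with $t_n\in A$ are inner limits. By Proposition~\ref{prop:relax}, they are stationary, with left limit in $\M$. It thus suffices to show that $A$ contains all large times.

By Lemma~\ref{lem:persist} with $\sigma=0$, every large enough $t\in A$ satisfies $p(t+s)\ge p(t)-\eps$ for all $s\in[1,2]$. Hence $[t+1,t+2]\subset A$, and by induction $[t+1,+\infty)\subset A$.
\end{proof}

\section{Proof of Theorem~\ref{thm} and Proposition~\ref{prop:resid}}\label{sec:proof}

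\paragraph{Propagating terraces.}
Start from the admissible pair $(m_+,+\infty)$. As long as the current pair satisfies $\limsup p(t)/t>0$, Proposition~\ref{prop:inv} and Lemma~\ref{lem:track} provide a front of positive speed and a next pair. By \eqref{drop}, the value $V(m)$ decreases strictly at each step. By \hyp{crit-val}, the process therefore stops, at a pair $(\mR,y_{\rm R})$ for which $\limsup p(t)/t\le0$. Either $y_{\rm R}=+\infty$, or $y_{\rm R}'$ has a positive limit.

The same construction for $u(-x,t)$ gives, after reflection, the fronts of negative speed, a point $\mL$ and a function $y_{\rm L}$. Let $\eps\in(0,1)$ be any number such that $y_{\rm L}(t)\le-2\eps t$ and $y_{\rm R}(t)\ge2\eps t$ for large $t$. Then \hyp{no-inv} holds, and $|u-\mL|\le\delta_{\mL}$ on $[y_{\rm L}(t),-\eps t]$ for large $t$. Let $\mathfrak v=V(\mL)=V(\mR)$.

\paragraph{Standing terrace.}
Resume the process from $(\mR,y_{\rm R})$, now using Proposition~\ref{prop:centre} and Lemma~\ref{lem:track}. Each new pair has $y(t)=o(t)$, so the condition $p(t)\le\eps t$ persists. Each step provides a stationary profile $\psi$, normalized at one of the finitely many points $m\in\M$ at level $\mathfrak v$. Since $\psi'^2=2(V(\psi)-\mathfrak v)$, inequality \eqref{convex} gives
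\[
\int_\R\psi'^2\ge\sqrt{\ell(m)/2}\int_0^{+\infty}|\psi-m|\,|\psi'|\ge\sqrt{\ell(m)/2}\ \frac{\delta_m^2}2 .
\]
The positions of these profiles are $o(t)$ and their mutual distances go to $+\infty$, so the sum of the integrals $\int\psi'^2$ is at most $\sup K$. The process must therefore stop, at a pair $(m,y)$ such that $|u-m|\le\delta_m$ on $[-\eps t,y(t)]$ for large $t$. By \eqref{edge}, $u(-\eps t,t)\to\mL$. So $|\mL-m|\le\delta_m$, and $m=\mL$ by \eqref{convex}. Consequently $|u-\mL|\le\delta_{\mL}$ on $[y_{\rm L}(t),y(t)]$ for large $t$.

\paragraph{Convergence.}
Number all the profiles $\psi_i$, with their positions $x_i$ and speeds $\sigma_i$, from left to right, for $1\le i\le q$. By construction, $\psi_i$ connects $m_{i-1}$ to $m_i$, where $m_0=m_-$ and $m_q=m_+$. The distance $x_{i+1}-x_i$ goes to $+\infty$, either by admissibility or because $\sigma_i<0\le\sigma_{i+1}$; in particular $\sigma_i\le\sigma_{i+1}$. These data define a pattern $\PP$ in the sense of Definition~\ref{def:pattern}.

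Put $x_0=-\infty$ and $x_{q+1}=+\infty$. There is $R$ such that, for large $t$,
\[
|u(\cdot,t)-m_i|\le\delta_{m_i}\quad\text{on }[x_i(t)+R,\,x_{i+1}(t)-R],\qquad0\le i\le q,
\]
and $|x_i'(t)|\le1$ for $1\le i\le q$. Let $\Delta(x,t)=\min_i|x-x_i(t)|$, which is $+\infty$ if $q=0$. Lemma~\ref{lem:decay}(a), with $r=\frac12\min(t,\Delta-R)$ when $\Delta>R$, shows that for large $t$
\begin{equation}\label{plateau}
N[u-m_i](x,t)\le C\bigl(e^{-\kappa t/2}+e^{-\kappa\Delta(x,t)/2}\bigr)\quad\text{for }x_i(t)\le x\le x_{i+1}(t).
\end{equation}
Thus, where $\Delta\ge L$, both $N[u-m_i]$ and $N[\PP-m_i]$ are uniformly small if $L$ and $t$ are large. On the other hand, by Lemma~\ref{lem:track}, $(u,u_t)(x_i(t)+\cdot,t)$ converges to $(\psi_i,-\sigma_i\psi_i')$ in $H^1_{\rm loc}\times L^2_{\rm loc}$, and the same is true of $(\PP,\PP_t)$. So for fixed $L$, $N[u-\PP]\to0$ uniformly where $\Delta\le L$. Hence $\sup_xN[u-\PP](x,t)\to0$, and Theorem~\ref{thm} is proved.

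\paragraph{Residual energy.}
For large $t$, the interval $[-\eps t,\eps t]$ lies between the two propagating terraces, where all the points $m_i$ are at level $\mathfrak v$. By \eqref{plateau}, the part of this interval where $\Delta\ge L$ contributes at most $C(te^{-\kappa t/2}+e^{-\kappa L/2})$, in absolute value, to the integral of Proposition~\ref{prop:resid}. The contribution of the remaining part converges to
\[
\sum_{i:\,\sigma_i=0}\ \int_{-L}^L\Bigl(\frac12\psi_i'^2+V(\psi_i)-\mathfrak v\Bigr).
\]
Letting $L\to+\infty$ proves Proposition~\ref{prop:resid}.\qed

\section{Boundedness and asymptotic compactness of solutions}\label{sec:compact}

This section proves Proposition~\ref{prop:compact}, using only identity \eqref{firewall}. The argument for the bound is that of \cite[Section 2]{GJ}. For a small $k>0$, let
\[
\rho_\xi(x)=e^{-k|x-\xi|},\qquad\F(\xi,t)=\int_\R\rho_\xi F\,dx .
\]

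\paragraph{Boundedness.}
Take $v=u$, $W=V-\min V$ and $f=0$ in \eqref{firewall}. By \hyp{coerc}, if $k$ is small enough,
\[
\partial_t\F(\xi,t)\le-k\int_\R\rho_\xi\,(u^2+u_x^2+u_t^2)\,dx+C,
\]
with $C$ depending only on $V$ and $k$. At a point where $\partial_t\F\ge0$, this bounds $(u,u_t)$ in $H^1\times L^2$ on $[\xi-1,\xi+1]$, so that $\int_{\xi-1}^{\xi+1}F\,dx\le C_0$ for a constant $C_0$. Outside this interval, $\rho_{\xi-1}+\rho_{\xi+1}=2\cosh(k)\rho_\xi$. At such a point, therefore,
\[
\F(\xi,t)\le C_0+\frac{\F(\xi-1,t)+\F(\xi+1,t)}{2\cosh k}.
\]
Let $M_S$ be the (finite) supremum of $\F$ on $\R\times[0,S]$. The maximum of $\F(\xi,\cdot)$ over $[0,S]$ is reached either at $t=0$ or at a time where $\partial_t\F\ge0$. Hence $M_S\le\max(M_0,\,C_0+M_S/\cosh k)$, which bounds $M_S$ independently of $S$. Since $N[u]\le C\F$, the function $N[u]$ is bounded.

\paragraph{Compactness.}
This bound implies that $u$ is bounded and uniformly continuous. By the Arzel\`a--Ascoli theorem, a subsequence of $u_n=u(x_n+\cdot,t_n+\cdot)$ converges locally uniformly on $\R^2$. Apply \eqref{firewall} to $v=u_n-u_l$, with $W(v)=v^2/2$ and $f=v-\nabla V(u_n)+\nabla V(u_l)$. For $k$ small,
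\[
\partial_t\F\le-k\F+C\int_\R\rho_\xi f^2\,dx,\qquad\F\le C,\qquad N[v]\le C\F .
\]
The function $f$ is uniformly bounded, and goes to $0$ locally uniformly as $n,l\to+\infty$. Integrating over $[t-S,t]$, and letting first $n,l\to+\infty$ and then $S\to+\infty$, shows that $N[u_n-u_l]\to0$ locally uniformly. So $(u_n,\partial_tu_n)$ converges in $H^1_{\rm loc}\times L^2_{\rm loc}$, locally uniformly in time, and the limit is an entire solution. Proposition~\ref{prop:compact} is proved.\qed

\end{document}
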